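\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{n+1}_+}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Classification for a divergent operator with degeneracy]{A short proof of the classification theorem for a divergent operator with degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dou, Sun, Wang and Zhu that classifies the positive finite energy solutions of the critical equation $-\dv(t^\alpha\nabla u)=t^\beta u^{p-1}$ on the upper half space. The proof needs no boundary regularity theory, and it removes their additional assumption for $n=1$. As an application, their result on the Baouendi--Grushin operator extends to the case $m=2$, $n=1$.
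\end{abstract}

\maketitle

\section{Introduction}

This paper is motivated by the work of Dou, Sun, Wang and Zhu \cite{DSWZ} on sharp weighted Sobolev inequalities. Our aim is to prove their main result by elementary means (see Theorem \ref{main} below).

We write $X=(y,t)$, with $y\in\R^n$ and $t>0$, for a point of $\Rp$. Integrals with no domain are over $\Rp$ with respect to $dy\,dt$.

\subsection{The operator and the inequality}
The operator $\dv(t^\alpha\nabla)$ is familiar from the extension problem of Caffarelli and Silvestre \cite{CS}. We always assume that $n\ge1$ and
\begin{equation}\label{par}
\alpha>0,\qquad \beta>-1,\qquad \frac{n-1}{n+1}\beta<\alpha<\beta+2,
\end{equation}
and we put
\[
\kappa=\frac{n+\alpha-1}{2},\qquad p=\frac{n+\beta+1}{\kappa}.
\]
With $2^*=\frac{2(n+1)}{n-1}$, read as $\infty$ if $n=1$, we then have
\begin{equation}\label{rel}
\max\Big\{2,\frac n\kappa\Big\}<p<2^*,\qquad (p-2)\kappa=\beta+2-\alpha,\qquad (p+2)\kappa=2n+\alpha+\beta .
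\end{equation}
Let $\D=\D^{1,2}_\alpha(\Rp)$ be the completion of $C_0^\infty(\overline{\Rp})$ in the norm $\|u\|=(\int t^\alpha|\nabla u|^2)^{1/2}$. Let $S=S_{n+1,\alpha,\beta}$ be the best constant in the inequality
\begin{equation}\label{sob}
S\Big(\int t^\beta|u|^p\Big)^{2/p}\le\|u\|^2,\qquad u\in\D,
\end{equation}
which goes back to Maz'ya \cite[Section 2.1]{Maz}. For $\alpha=\beta$ the constant was found by Cabr\'e and Ros-Oton \cite{CR}, among others.

\subsection{The nonlinear equation}
The Euler--Lagrange equation of \eqref{sob} is
\begin{equation}\label{pde}
-\dv(t^\alpha\nabla u)=t^\beta u^{p-1}\ \text{ in }\Rp,\qquad \lim_{t\to0^+}t^\alpha\partial_tu=0 .
\end{equation}
A \emph{positive weak solution} is a function $u\in\D\setminus\{0\}$, $u\ge0$, such that $\int t^\alpha\nabla u\cdot\nabla\phi=\int t^\beta u^{p-1}\phi$ for all $\phi\in\D$. Since $p<2^*$, interior elliptic regularity and the strong maximum principle make such a function smooth and positive in the open half space.

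Write $\rho=\frac14-r^2$. The solutions are described by the problem
\begin{equation}\label{ode}
\begin{cases}
\psi''+\Big(\dfrac nr-\dfrac{2\alpha r}{\rho}\Big)\psi'-\dfrac{2\kappa\alpha}{\rho}\psi=-\rho^{\beta-\alpha}\psi^{p-1},\qquad 0<r<\frac12,\\[2mm]
\psi'(0)=0,\qquad \lim_{r\to(1/2)^-}\rho^\alpha\psi'(r)=0 .
\end{cases}
\end{equation}
A \emph{positive solution} of \eqref{ode} is understood to lie in $C^2[0,\frac12)\cap C^0[0,\frac12]$ and to be positive on $[0,\frac12)$.

\begin{theorem}\label{main}
Let $n\ge1$ and assume \eqref{par}. Problem \eqref{ode} has exactly one positive solution $\psi$, and $\psi(\frac12)>0$. The positive weak solutions of \eqref{pde} are exactly the functions
\begin{equation}\label{form}
u(y,t)=\Big(\frac{A}{|y-y^o|^2+(t+A)^2}\Big)^{\kappa}
\psi\Big(A\Big|\frac{(y-y^o,t+A)}{|y-y^o|^2+(t+A)^2}-\Big(0,\frac1{2A}\Big)\Big|\Big)
\end{equation}
with $A>0$ and $y^o\in\R^n$. They give equality in \eqref{sob}. In two cases they are explicit.

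\noindent 1) If $\beta=\alpha-1$, then $u$ is a constant multiple of $\big(\frac{A}{(A+t)^2+|y-y^o|^2}\big)^{\kappa}$, and
\[
S=\alpha(n+\alpha-1)\Big[\pi^{\frac n2}\frac{\Gamma(\alpha)\Gamma(\frac n2+\alpha)}{\Gamma(n+2\alpha)}\Big]^{\frac1{n+\alpha}}.
\]
2) If $\beta=\alpha$, then $u$ is a constant multiple of $\big(\frac{A}{A^2+t^2+|y-y^o|^2}\big)^{\kappa}$, and
\[
S=(n+\alpha-1)(n+\alpha+1)\Big[\frac{\pi^{\frac n2}}2\frac{\Gamma(\frac{\alpha+1}2)\Gamma(\frac{n+\alpha+1}2)}{\Gamma(n+\alpha+1)}\Big]^{\frac2{n+\alpha+1}}.
\]
\end{theorem}

This is the classification theorem of \cite{DSWZ}, with one improvement. For $n=1$, the uniqueness and cases 1) and 2) are stated there under the further condition $\frac{1-(1-\alpha)^2}{4}\le\frac{\alpha(2+\beta)}{(\alpha+\beta+2)^2}$, which we do not need.

\begin{remark}
In \cite{DSWZ} the profile is normalized as $\psi_A(r)=A^\kappa\psi(Ar)/\psi(\frac12)$, so that $\psi_A(\frac1{2A})=A^\kappa$. With $\rho_A=\frac1{4A^2}-r^2$, the equation in \eqref{ode} becomes
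\[
\psi_A''+\Big(\frac nr-\frac{2\alpha r}{\rho_A}\Big)\psi_A'-\frac{2\kappa\alpha}{\rho_A}\psi_A=-C(A\rho_A)^{\beta-\alpha}\psi_A^{p-1},
\]
where $C=\psi(\frac12)^{p-2}$ is independent of $A$. Theorem \ref{main} says that the pair $(C,\psi_A)$ is unique. The equation printed in the arXiv version of \cite{DSWZ} agrees with this one for $A=1$. For other $A$, scaling places the powers of $A$ as above.
\end{remark}

The proof in \cite{DSWZ} obtains extremals by concentration-compactness. It proves continuity up to the degenerate boundary by Moser iteration, weighted Poincar\'e inequalities and the John--Nirenberg lemma, and then finds the boundary values by moving spheres and two lemmas of Li and Zhu. For uniqueness it follows the intersections of two solutions, using results of Mancini and Sandeep \cite{MS}. We know of no other proof of the whole theorem. Our argument differs in three ways.

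First, we prove symmetry \emph{before} boundary regularity, so that the latter becomes a question in one variable. We show that $t^\kappa u$ is symmetric about every hyperbolic hyperplane that halves its mass. This uses moving spheres in integral form, as in \cite{Ter,ADG,DSWZ}. The use of halving hyperplanes comes from the work of Lopes \cite{Lop} and Mari\c s \cite{Mar} on minimizers; see Frank and Lieb \cite{FL} for halving spheres. The hyperbolic point of view is that of Beckner \cite{Bec} and of \cite{MS}.

Second, uniqueness is decided at the first zero of the Wronskian of two solutions. For $\alpha+\beta>0$ we use the Pohozaev function of Kwong and Li \cite{KL} and of \cite{MS}, and we compare two solutions as Shioji and Watanabe do \cite{SW1,SW2}; see also Fukaya \cite{Fu}. The observation that frees the case $n=1$, namely that this function can be a sum of positive terms, also occurs in \cite{SW2,Fu}. For $\alpha+\beta<0$ this function changes sign (Remark \ref{why}), and the solutions are not in the hyperbolic energy class treated in \cite{MS} and recently in \cite{Bad}. Our main new step is to prove, for $\alpha+\beta\le0$, that the solutions are log-concave in the hyperbolic radius. A Sturm comparison of their \emph{derivatives} then gives uniqueness.

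Third, a single estimate on Whitney cubes gives both \eqref{sob} and the nonvanishing of minimizing sequences. Existence follows by the method of Lieb \cite{Lieb} and of Brezis and Lieb \cite{BL}.

We use no result of \cite{DSWZ} and no uniqueness theorem from the literature. We take for granted the Sobolev, Poincar\'e and Rellich theorems on a box, interior elliptic regularity, the strong maximum principle, and the Brezis--Lieb lemma.

\subsection{The Baouendi--Grushin operator}
Let $\tau>0$, $n,m\ge1$ and $Q=m+n(\tau+1)$. Consider
\begin{equation}\label{gru}
\Delta_zu+(\tau+1)^2|z|^{2\tau}\Delta_xu=-u^{\frac{Q+2}{Q-2}},\qquad (x,z)\in\R^n\times\R^m .
\end{equation}
Let $\D^1_{\tau,z}$ be the completion of the functions in $C_0^\infty(\R^{n+m})$ that are radial in $z$, under the norm given by
\[
\|u\|_\tau^2=\int_{\R^{n+m}}\big(|\nabla_zu|^2+(\tau+1)^2|z|^{2\tau}|\nabla_xu|^2\big)\,dx\,dz .
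\]
The next result is proved in \cite{DSWZ} for $(m,n)\neq(2,1)$. The remaining case is left open there.

\begin{corollary}\label{cor}
For all $\tau>0$ and $n,m\ge1$, the positive weak solutions of \eqref{gru} in $\D^1_{\tau,z}$ are the functions $(\tau+1)^{\frac{Q-2}2}u(x,|z|^{\tau+1})$, where $u$ is given by \eqref{form} with $\alpha=\frac{m+\tau-1}{\tau+1}$ and $\beta=\frac m{\tau+1}-1$.
\end{corollary}

Section 2 proves \eqref{sob}, and Section 3 shows that $S$ is attained. Section 4 moves the problem to a ball and treats the boundary behavior of radial solutions. Theorem \ref{main} is proved in Section 5, and Corollary \ref{cor} in Section 6.

\section{A refined weighted Sobolev inequality}

Tile $\Rp$ by the cubes $P=I\times(\ell,2\ell)$, where $I$ runs over the dyadic cubes of $\R^n$ and $\ell$ is the side of $I$. Put $|u|_P=(\int_Pt^\beta|u|^p)^{1/p}$. By \eqref{rel} we can fix $\nu$ with $\max\{2,n/\kappa\}<\nu<p$.

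\begin{lemma}\label{cubes}
For $u\in C_0^\infty(\overline{\Rp})$ we have $\sum_P|u|_P^\nu\le C\|u\|^\nu$.
\end{lemma}

\begin{proof}
Let $\hat I$ be the dyadic parent of $I$. The box $P^*=\hat I\times(\ell,4\ell)$ contains both $P$ and the cube $\hat P=\hat I\times(2\ell,4\ell)$. Put
\[
b_P=\frac{\ell^\kappa}{|P|}\Big|\int_Pu\Big|,\qquad d_P=\Big(\int_{P^*}t^\alpha|\nabla u|^2\Big)^{1/2}.
\]
The Sobolev--Poincar\'e inequality gives
\[
|u|_P\le C(b_P+d_P),\qquad b_P\le2^{-\kappa}b_{\hat P}+Cd_P
\]
for $\ell=1$, and hence for all $\ell$ by the scaling $u\mapsto\ell^\kappa u(\ell\,\cdot)$. The boxes $P^*$ have bounded overlap, so the sequence norms satisfy $\|d\|_\nu\le\|d\|_2\le C\|u\|$. Every cube equals $\hat P$ for exactly $2^n$ cubes $P$. Therefore
\[
\|b\|_\nu\le2^{\frac n\nu-\kappa}\|b\|_\nu+C\|u\| .
\]
Since $\nu\kappa>n$ and $u$ is bounded with bounded support, $\|b\|_\nu$ is finite and the first term on the right can be absorbed.
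\end{proof}

Since $\int t^\beta|u|^p=\sum_P|u|_P^p$ and $\nu<p$, we obtain \eqref{sob} with $S>0$. Thus $\D$ is a space of functions in $H^1_{loc}(\Rp)$. The lemma extends to $\D$ by Fatou's lemma and gives
\begin{equation}\label{refined}
\int t^\beta|u|^p\le C\|u\|^\nu\sup_P|u|_P^{p-\nu},\qquad u\in\D .
\end{equation}
Note also that Lipschitz functions with bounded support belong to $\D$, by mollification.

\section{Existence of extremal functions}

\begin{proposition}\label{exist}
Some positive weak solution of \eqref{pde} gives equality in \eqref{sob}.
\end{proposition}

\begin{proof}
Take $u_j\ge0$ with $\int t^\beta u_j^p=1$ and $\|u_j\|^2\to S$. By \eqref{refined} there are cubes $P_j$ with $|u_j|_{P_j}\ge c_0>0$. Both sides of \eqref{sob} are invariant under translations in $y$ and under the scaling above, so we may assume that all the $P_j$ are one cube $P$. Along a subsequence, $u_j\to u$ weakly in $\D$ and, by Rellich's theorem, almost everywhere and in $L^p(P)$. Hence $\theta=\int t^\beta u^p\in(0,1]$.

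The Brezis--Lieb lemma \cite{BL} states that $\|f_j\|_p^p-\|f_j-f\|_p^p\to\|f\|_p^p$ if $f_j$ is bounded in $L^p$ and tends to $f$ almost everywhere. Thus $\int t^\beta|u_j-u|^p\to1-\theta$, and
\[
S=\|u\|^2+\lim_{j\to\infty}\|u_j-u\|^2\ge S\big(\theta^{2/p}+(1-\theta)^{2/p}\big).
\]
As $p>2$, this forces $\theta=1$. So $u$ is a minimizer, and $S^{1/(p-2)}u$ is a positive weak solution.
\end{proof}

\section{Regularity of radial solutions}

Let $e=(0,1)$ and $N=|X+e|^2$. The map
\[
x=\frac{X+e}{N}-\frac e2=\Big(\frac yN,\frac{1-|X|^2}{2N}\Big)
\]
sends $\Rp$ conformally onto $B=\{|x|<\frac12\}$. With $r=|x|$, we have $|dx|=|dX|/N$ and $\rho=\frac14-r^2=t/N$. The hyperbolic metric $|dX|^2/t^2$ therefore equals $|dx|^2/\rho^2$. To a function $u$ we associate $\psi$ and $v$ by
\begin{equation}\label{three}
u(X)=N^{-\kappa}\psi(x),\qquad v=t^\kappa u=\rho^\kappa\psi .
\end{equation}
If $dV$ is the hyperbolic volume, then $t^\beta|u|^p\,dX=\rho^\beta|\psi|^p\,dx=|v|^p\,dV$.

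\begin{lemma}\label{ball}
We have
\begin{equation}\label{norm}
\|u\|^2=\int_B\big(\rho^\alpha|\nabla\psi|^2+2\kappa\alpha\rho^{\alpha-1}\psi^2\big)\,dx ,
\end{equation}
and $\D$ corresponds to the completion of $C^\infty(\overline B)$ in this norm. For every hyperbolic isometry $\iota$, replacing $v$ by $v\circ\iota$ preserves $\D$, its norm, and the set of positive weak solutions.
\end{lemma}

\begin{proof}
The function $U=N^{-\kappa}$ satisfies $\Delta U=2\kappa\alpha U/N$ and $\partial_tU=-2\kappa(t+1)U/N$. Hence
\begin{equation}\label{U}
-\dv(t^\alpha\nabla U)=2\kappa\alpha\,t^{\alpha-1}U/N .
\end{equation}
For $u=Uf\in C_0^\infty(\overline{\Rp})$, an integration by parts gives
\[
\|u\|^2=\int t^\alpha U^2|\nabla f|^2+2\kappa\alpha\int t^{\alpha-1}N^{-1}U^2f^2 .
\]
There is no boundary term, because $\alpha>0$. Changing variables yields \eqref{norm}. The functions $\psi$ so obtained are those in $C^\infty(\overline B)$ that vanish near $-e/2$. They are dense in $C^\infty(\overline B)$, since cutting off at distance $\varepsilon$ from that point makes an error of squared norm $O(\varepsilon^{n+\alpha-1})$.

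The norm is invariant under translations in $y$ and dilations. By \eqref{norm} it is also invariant under orthogonal maps of $B$. The former act transitively and the latter form the stabilizer of a point, so together they generate all isometries. Since $dV$ is invariant too, so is the weak formulation of \eqref{pde}.
\end{proof}

In the interior, the equation for $u$ is equivalent to each of
\begin{gather}
-\dv(\rho^\alpha\nabla\psi)+2\kappa\alpha\rho^{\alpha-1}\psi=\rho^\beta\psi^{p-1},\label{eqpsi}\\
\Delta_{\mathbb H}v+\lambda v+v^{p-1}=0,\qquad\lambda=\kappa(n-\kappa).\label{eqv}
\end{gather}
The first follows from \eqref{norm}, and the second from $\Delta_{\mathbb H}=t^2\Delta-(n-1)t\partial_t$. For radial $\psi$, \eqref{eqpsi} is the differential equation in \eqref{ode}.

\begin{proposition}\label{reg}
If $u$ is a positive weak solution and $\psi$ is radial, then $\psi$ is a positive solution of \eqref{ode}. Every positive solution of \eqref{ode} satisfies
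\begin{equation}\label{bdry}
\psi(\tfrac12)>0,\qquad \psi'=O(1+\rho^{\beta+1-\alpha})\quad\text{as }r\to\tfrac12 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{ball}, the constant $1$ is an admissible test function in \eqref{eqpsi}. So $\rho^\beta\psi^{p-1}$ and $2\kappa\alpha\rho^{\alpha-1}\psi$ have the same finite integral over $B$. Integrating \eqref{eqpsi} over $\{|x|<r\}$, we get
\begin{equation}\label{flux}
r^n\rho^\alpha\psi'(r)=\int_r^{1/2}\xi^n\big(\rho^\beta\psi^{p-1}-2\kappa\alpha\rho^{\alpha-1}\psi\big)(\xi)\,d\xi .
\end{equation}
This gives the boundary condition at $r=\frac12$.

Next we show that $\psi$ is bounded. By \eqref{norm} and the Cauchy--Schwarz inequality, $\psi=O(\rho^{-\theta})$ for every $\theta>\theta_0=\frac12(\alpha-1)_+$. The inequalities
\[
\theta<\alpha,\qquad\theta<\kappa,\qquad(p-1)\theta<\beta+1
\]
hold at $\theta=\theta_0$. For the last one, when $\alpha>1$, note that $(p-1)\theta_0<(p-2)\kappa+\alpha-1=\beta+1$. So we may start with some $\theta>\theta_0$ that satisfies all three. Then \eqref{flux} gives
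\[
\psi'=O\big(\rho^{-\theta}+\rho^{\beta+1-\alpha-(p-1)\theta}\big)=O(\rho^{-1-\theta+\delta}),\qquad\delta=\min\{1,(p-2)(\kappa-\theta)\}.
\]
Hence $\theta$ can be replaced by $(\theta-\delta/2)_+$. This does not decrease $\delta$, so we reach $\theta=0$ in finitely many steps.

Put $M(r)=\sup_{[r,1/2)}\psi$. For $r\ge\frac14$, \eqref{flux} now gives
\[
|\psi'(r)|\le C(1+\rho^{\beta+1-\alpha})M(r).
\]
The right side is integrable, so $\psi$ is continuous on $[0,\frac12]$. If $\psi(\frac12)=0$, integration gives $M(r)\le\frac12M(r)$ for $r$ near $\frac12$, which is impossible. This proves \eqref{bdry}. The last step applies to every positive solution of \eqref{ode}, since such a solution is bounded and satisfies \eqref{flux}.
\end{proof}

\section{Classification results}

\subsection{Symmetry}
Let $u$ be a positive weak solution, and let $\mu$ be the finite measure $t^\beta u^p\,dX=v^p\,dV$. The hyperbolic hyperplanes are the vertical hyperplanes and the hemispheres centered on $\partial\Rp$. We say that one of them \emph{halves} $\mu$ if its two sides have equal measure.

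\begin{lemma}\label{halve}
If a hyperbolic hyperplane halves $\mu$, then $v$ is invariant under the reflection in it.
\end{lemma}

\begin{proof}
By Lemma \ref{ball} we may assume that the hyperplane is $\{|X|=1\}$. For $R\ge1$ put
\[
u_R(X)=t^{-\kappa}v\big(R^2X/|X|^2\big),\qquad\Omega_R=\{X\in\Rp:\ |X|>R,\ u(X)>u_R(X)\}.
\]
By the same lemma, $u_R$ is a positive weak solution.

The function $w=(u-u_R)\mathbf 1_{\Omega_R}$ belongs to $\D$. Indeed, after a dilation it corresponds to $(\psi(x',x_{n+1})-\psi(x',-x_{n+1}))_+\mathbf 1_{\{x_{n+1}<0\}}$. This operation takes smooth functions on $\overline B$ to Lipschitz functions and at most doubles the norm \eqref{norm}. So it preserves the completion, by weak compactness.

Test the equations for $u$ and $u_R$ with $w$ and subtract. H\"older's inequality and \eqref{sob} give
\[
\|w\|^2\le(p-1)\int_{\Omega_R}t^\beta u^{p-2}w^2\le(p-1)S^{-1}\mu(\Omega_R)^{1-2/p}\|w\|^2 .
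\]
So there is $\varepsilon_0>0$, independent of $R$, such that
\begin{equation}\label{gap}
\mu(\Omega_R)<\varepsilon_0\quad\Longrightarrow\quad\Omega_R=\emptyset .
\end{equation}

The set $\Sigma=\{R>1:\Omega_R=\emptyset\}$ is closed in $(1,\infty)$, and it contains all large $R$ by \eqref{gap}. We claim that it is open. Let $R\in\Sigma$. Since $R>1$,
\[
\int_{\{|X|>R\}}t^\beta u^p=\mu(|X|>R)<\mu(|X|<R)=\int_{\{|X|>R\}}t^\beta u_R^p .
\]
Thus, in $\Rp\cap\{|X|>R\}$, the function $u_R-u$ is nonnegative, is not identically zero, and satisfies $\dv(t^\alpha\nabla(u_R-u))\le0$. By the strong maximum principle it is positive there. It follows that $\mathbf 1_{\Omega_{R'}}\to0$ almost everywhere as $R'\to R$. Then $\mu(\Omega_{R'})\to0$, and \eqref{gap} proves the claim.

Hence $\Sigma=(1,\infty)$, and $u\le u_1$ on $\{|X|>1\}$. As $t^\beta u^p$ and $t^\beta u_1^p$ have the same integral over this set, $u=u_1$.
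\end{proof}

\begin{proposition}\label{sym}
After a translation in $y$ and a dilation, $\psi$ is radial.
\end{proposition}

\begin{proof}
Translate so that each hyperplane $\{y_i=0\}$ halves $\mu$. Then dilate so that $\{|X|=1\}$ does too. In $B$ these are the $n+1$ coordinate hyperplanes, so Lemma \ref{halve} gives $\psi(-x)=\psi(x)$. Consequently every hyperplane through the center of $B$ halves $\mu$. By Lemma \ref{halve} again, $\psi$ is symmetric about all of them.
\end{proof}

\subsection{Uniqueness}
Let $\psi$ be any positive solution of \eqref{ode}. We regard $v=\rho^\kappa\psi$ as a function of the hyperbolic radius $s\ge0$, so that $r=\frac12\tanh\frac s2$ and $dr/ds=\rho$. In this subsection primes denote $d/ds$. Write
\[
\sigma=\sinh s,\qquad c=\coth s,\qquad q=v^{p-2},\qquad h=-v'/v .
\]
Then $v\in C^2[0,\infty)$, $v'(0)=0$, and \eqref{eqv} reads
\begin{equation}\label{rad}
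(\sigma^nv')'=-\sigma^n(\lambda+q)v,\qquad\text{that is,}\qquad h'=h^2-nch+\lambda+q .
\end{equation}
Differentiating $v''+ncv'+\lambda v+v^{p-1}=0$, we also get
\begin{equation}\label{der}
(\sigma^nv'')'=\sigma^n\big(n\sigma^{-2}-\lambda-(p-1)q\big)v' .
\end{equation}
We have $h=\kappa\tanh\frac s2-\rho\,\psi^{-1}d\psi/dr$ and $\kappa^2-n\kappa+\lambda=0$, and $\rho\asymp\sigma^{-1}$ at infinity. Hence \eqref{bdry} and \eqref{rad} give
\begin{equation}\label{asy}
v\asymp\sigma^{-\kappa},\qquad|h-\kappa|+|h'|+q=O(\sigma^{-1}+\sigma^{\alpha-\beta-2})\qquad\text{as }s\to\infty .
\end{equation}
By \eqref{par}, the last bound is both $o(1)$ and $o(\sigma^{\alpha-1})$. Note that $\sigma^nv^2\asymp\sigma^{1-\alpha}$.

The following observation will be used twice.
\begin{itemize}
\item[$(*)$] Let $F\in C^1(0,\infty)$, with $\liminf_{s\to0}F\ge0$ and $\lim_{s\to\infty}F=0$. If $F'$ is a positive function times a strictly decreasing function, then $F>0$.
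\end{itemize}
Indeed, for each $s$, either $F'>0$ on $(0,s)$ or $F'<0$ on $(s,\infty)$.

Define the constants
\[
k=\min\Big\{\frac{2n}{p+2},\kappa\Big\},\quad\gamma=n-2k,\quad a=(\kappa-k)(n-\kappa-k),\quad b=k(k+1-n).
\]
By \eqref{rel} and $\alpha>0$ we have $\frac{n-1}2<k<\frac n2$, so $0<\gamma<1$. Also $k<\kappa$ exactly when $\alpha+\beta>0$. Put
\[
\zeta=kc-h,\qquad\E=\zeta^2+\frac2pq+a+b\sigma^{-2}.
\]
Since $c^2=1+\sigma^{-2}$ and $a=\lambda-k(n-k)$, we have
\begin{equation}\label{ric}
\zeta'+\gamma c\zeta=-(\zeta^2+q+a+b\sigma^{-2}),\qquad q'=(p-2)(\zeta-kc)q .
\end{equation}
Substituting these into $\E'$ gives the Pohozaev identity
\begin{equation}\label{poh}
\E'+2(\gamma c+\zeta)\E=2cg,\qquad g=\gamma a+(\gamma-1)b\sigma^{-2}+\frac{2n-(p+2)k}{p}\,q .
\end{equation}

\begin{lemma}\label{pos}
$\E>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $J=\sigma^{2n-2k}v^2\E$. By \eqref{poh}, $J'=2c\,\sigma^{2n-2k}v^2g$. If $n=1$, then $b>0$, so $J>0$ near $0$. If $n\ge2$, then $k<n-1$, so $b<0$ and $J=O(s^{2(n-1-k)})\to0$ as $s\to0$.

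Suppose that $a\ge0$. If $n=1$, all the terms of $\E$ are nonnegative and $q>0$. If $n\ge2$, then $g>0$, so $J$ increases from $0$.

Suppose that $a<0$. Then $k=\frac{2n}{p+2}$ and $k+\kappa>n$. So $J=O(\sigma^{2(n-k-\kappa)})\to0$ at infinity, and $\sigma^2g=\gamma a\sigma^2+(\gamma-1)b$ is strictly decreasing. Now apply $(*)$.
\end{proof}

\begin{lemma}\label{logc}
If $\alpha+\beta\le0$, then $h>0$ and $h'>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Here $k=\kappa<\frac n2$, so $\gamma=1-\alpha$ and $\lambda>0$. Hence $h>0$ by \eqref{rad}. By \eqref{ric} and Lemma \ref{pos}, $(\sigma^\gamma\zeta)'<-\sigma^\gamma\E<0$. By \eqref{asy}, $\sigma^\gamma\zeta\to0$ at infinity. Therefore $\zeta>0$, that is, $h<\kappa c$. It follows that
\[
(\log(\sigma^2q))'=2c-(p-2)h>(\alpha-\beta)c>0 .
\]
The function $F=\sigma^nv^2h'=\sigma^n(v'^2-vv'')$ vanishes at $0$, and it tends to $0$ at infinity by \eqref{asy}. By \eqref{rad} and \eqref{der},
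\[
F'=\sigma^{n-2}v^2h\,\big(n-(p-2)\sigma^2q\big).
\]
So $F>0$ by $(*)$.
\end{proof}

\begin{proposition}\label{uniq}
Problem \eqref{ode} has at most one positive solution.
\end{proposition}

\begin{proof}
Let $v_1,v_2$ come from two positive solutions, and index the other quantities accordingly. If $v_1(0)=v_2(0)$, then $v_1=v_2$ by Gronwall's inequality applied to
\[
v(s)=v(0)-\int_0^s\int_0^\xi\Big(\frac{\sinh\eta}{\sinh\xi}\Big)^n(\lambda v+v^{p-1})(\eta)\,d\eta\,d\xi .
\]
So suppose that $v_1(0)>v_2(0)$. By \eqref{rad}, the Wronskian
\[
W=\sigma^nv_1v_2(h_1-h_2)\qquad\text{satisfies}\qquad W'=\sigma^nv_1v_2(q_1-q_2).
\]
Near $0$ we have $W>0$, $W'=O(s^n)$ and $W=O(s^{n+1})$. At infinity, \eqref{asy} gives $W\to0$ and $W'=O(\sigma^{n-p\kappa})$. Thus
\begin{equation}\label{Wdecay}
|W|+|W'|=O(\sigma^{-\beta-1})\qquad\text{as }s\to\infty .
\end{equation}

It suffices to find a function $Z$ on $(0,\infty)$ with
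\begin{equation}\label{Z}
Z=f_1W'+f_2W,\qquad Z'=f_3W,\qquad Z(0^+)=Z(\infty)=0,
\end{equation}
where the $f_i$ are continuous and $f_1,f_3>0$. To see this, let $(0,T)$ be the largest interval of this form on which $W>0$. On it $Z$ increases strictly from $0$, so $T<\infty$ and $Z(T)>0$. But $W(T)=0$ and $W'(T)\le0$ give $Z(T)\le0$, a contradiction.

\textbf{Case 1.} $\alpha+\beta>0$. Then $k=\frac{2n}{p+2}<\kappa$, and the function $g$ in \eqref{poh} is the same for both solutions. Take
\[
Z=\sigma^{2n-2k}v_1v_2(\E_1-\E_2)=\sigma^\gamma\Big(\frac2pW'-(\zeta_1+\zeta_2)W\Big).
\]
Since $\gamma c+\zeta_i=(n-k)c-h_i$, identity \eqref{poh} gives
\begin{align*}
Z'&=\sigma^{2n-2k}v_1v_2\big(2h_1\E_1-2h_2\E_2-(h_1+h_2)(\E_1-\E_2)\big)\\
&=\sigma^\gamma(\E_1+\E_2)W .
\end{align*}
The coefficient of $W$ is positive by Lemma \ref{pos}. Near $0$ we have $Z=O(s^{n+\gamma})$. At infinity $Z\to0$ by \eqref{Wdecay}, because the $\zeta_i$ stay bounded and $\gamma=pk-n<p\kappa-n=\beta+1$.

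\textbf{Case 2.} $\alpha+\beta\le0$. By \eqref{der}, the Wronskian of the derivatives satisfies
\[
\big(\sigma^n(v_1''v_2'-v_1'v_2'')\big)'=-(p-1)\sigma^nv_1'v_2'(q_1-q_2)=-(p-1)h_1h_2W' .
\]
Take
\[
Z=\sigma^n(v_1''v_2'-v_1'v_2'')+(p-1)h_1h_2W .
\]
Then $Z'=(p-1)(h_1h_2)'W$. Eliminating $v_1''$ and $v_2''$ by \eqref{rad}, we find
\[
Z=h_2W'+\big((p-1)h_1h_2-\lambda-q_2\big)W .
\]
Lemma \ref{logc} gives $h_2>0$ and $(h_1h_2)'>0$. The coefficients in the last formula are bounded, so $Z(0^+)=Z(\infty)=0$. Thus \eqref{Z} holds in both cases.
\end{proof}

\begin{remark}\label{why}
The Pohozaev function of \cite{MS,DSWZ} is $J/2$ with $k=\frac{2n}{p+2}$ for all parameters. Since $\E\to\gamma(\kappa-k)$ at infinity, that function tends to $-\infty$ when $\alpha+\beta<0$. This is the reason for the minimum in the definition of $k$, and for Case 2.
\end{remark}

\subsection{Proof of Theorem \ref{main}}
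Proposition \ref{exist} provides a positive weak solution that is extremal. By Propositions \ref{sym} and \ref{reg}, every positive weak solution equals $N^{-\kappa}\psi(|x|)$ after a translation and a dilation, where $\psi$ is a positive solution of \eqref{ode} with $\psi(\frac12)>0$. By Proposition \ref{uniq} there is only one such $\psi$. So the positive weak solutions form a single orbit under translations and dilations. This orbit is the family \eqref{form}, and all its members are extremal.

It remains to treat the two explicit cases. Suppose that $-\dv(t^\alpha\nabla U)=\Lambda t^\beta U^{p-1}$, and that the profile of $U$ in \eqref{three} is radial, positive and smooth on $\overline B$. Then the profile of $\Lambda^{1/(p-2)}U$ solves \eqref{ode}, so it is $\psi$. Hence $U$ is extremal, and
\[
S=\Lambda\Big(\int t^\beta U^p\Big)^{1-2/p}.
\]
To compute the integral we use $\int_{\R^n}(|y|^2+L^2)^{-d}\,dy=\pi^{n/2}L^{n-2d}\,\Gamma(d-\frac n2)/\Gamma(d)$ and then a Beta integral.

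1) Let $\beta=\alpha-1$. By \eqref{U} we can take $U=N^{-\kappa}$, with profile $1$ and $\Lambda=2\kappa\alpha$. Here $1-\frac2p=\frac1{n+\alpha}$ and
\[
\int t^{\alpha-1}N^{-n-\alpha}=\pi^{\frac n2}\frac{\Gamma(\frac n2+\alpha)}{\Gamma(n+\alpha)}\int_0^\infty\frac{t^{\alpha-1}\,dt}{(1+t)^{n+2\alpha}}=\pi^{\frac n2}\frac{\Gamma(\alpha)\Gamma(\frac n2+\alpha)}{\Gamma(n+2\alpha)} .
\]

2) Let $\beta=\alpha$, and put $d=n+\alpha+1$. On functions of $|X|$, the operator $t^{-\alpha}\dv(t^\alpha\nabla)$ is the radial Laplacian in dimension $d$. So we can take $U=(1+|X|^2)^{-\kappa}$, with profile $(\frac12+2r^2)^{-\kappa}$ and $\Lambda=d(d-2)$. Here $1-\frac2p=\frac2d$ and
\[
\int\frac{t^\alpha}{(1+|X|^2)^{d}}=\pi^{\frac n2}\frac{\Gamma(d-\frac n2)}{\Gamma(d)}\int_0^\infty\frac{t^\alpha\,dt}{(1+t^2)^{d-\frac n2}}=\frac{\pi^{\frac n2}}2\frac{\Gamma(\frac{\alpha+1}2)\Gamma(\frac d2)}{\Gamma(d)} .
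\]
These give the stated constants. \qed

\section{Application to the Baouendi--Grushin operator}

\begin{proof}[Proof of Corollary \ref{cor}]
The given $\alpha,\beta$ satisfy $\alpha>0$, $\beta>-1$ and $\alpha-\beta=\frac{2\tau}{\tau+1}\in(0,2)$. So \eqref{par} holds, and $p=\frac{2Q}{Q-2}$. For $\tilde u(x,z)=u(x,|z|^{\tau+1})$, polar coordinates in $z$ give
\[
\|\tilde u\|_\tau^2=(\tau+1)|\mathbb S^{m-1}|\,\|u\|^2,\qquad\int_{\R^{n+m}}|\tilde u|^p\,dx\,dz=\frac{|\mathbb S^{m-1}|}{\tau+1}\int t^\beta|u|^p .
\]
If $u\in C_0^\infty(\overline{\Rp})$, then $\tilde u$ is $C^1$ with compact support, so it lies in $\D^1_{\tau,z}$. Conversely, if $\tilde u\in C_0^\infty(\R^{n+m})$, then $u$ is the limit in $\D$ of the Lipschitz functions $u(y,\max\{t,\varepsilon\})$ as $\varepsilon\to0$. Thus $u\mapsto\tilde u$ is an isomorphism from $\D$ onto $\D^1_{\tau,z}$. By the two identities, $(\tau+1)^{2/(p-2)}\tilde u$ is a weak solution of \eqref{gru} exactly when $u$ is a weak solution of \eqref{pde}. Since $\frac2{p-2}=\frac{Q-2}2$, the corollary follows from Theorem \ref{main}.
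\end{proof}

\end{document}
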